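# The Approximability of Network Security Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In a network security game, a defender places $k$ checkpoints on the edges of a graph, and an attacker chooses a path to one of several targets of different values. We determine how well the defender's minimax loss can be approximated in polynomial time, for every allowance of extra checkpoints. With $\lceil\alpha k\rceil$ checkpoints, $\alpha>1$, a deterministic algorithm comes within a factor $\max\{1,\alpha/(4(\alpha-1))\}$ of the optimal loss for $k$ checkpoints. Under the Small-Set Expansion Hypothesis, every improvement of a factor above 1 is NP-hard. Thus one third more checkpoints is necessary and sufficient to match the equilibrium, and without extra checkpoints no constant factor is possible. For the defender's intercepted value, we obtain an $8/9$-approximation with no extra checkpoints and rule out an approximation scheme. This passes the $1-1/e$ limit that applies to submodular best responses. The same tight trade-off holds for robust flows.

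## 1 Introduction

A defender with scarce resources must randomize, and the best randomization is the minimax strategy of a zero-sum game. On a network, both players have exponentially many pure strategies. The standard example is the network security game of Tsai et al. (2010), in which the defender guards $k$ edges and the attacker follows a path to a target. If all targets are equally valuable, one minimum cut solves the game (Washburn and Wood 1995). For unequal values, the known exact algorithms can take exponential time.

Wilder (2018) approached the game through the submodularity of the defender's best response. His algorithm secures a $(1-1/e)^2$ fraction of the optimal intercepted value, and a $1-1/e$ fraction given a stronger oracle for the attacker. A natural barrier lies here. The defender's best response encodes maximum coverage (Jain et al. 2011), which is NP-hard to approximate beyond $1-1/e$ (Feige 1998). Such a guarantee also says little about the value *lost*, which is the payoff in the original game. Stopping 63% of attacks is a poor result when 99% could be stopped.

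We show that the equilibrium can be approximated better than the best response, and we find the exact limit for the loss. Our algorithm first solves a relaxed game in which the budget need only hold on average. It then enforces the budget by a rounding step that never looks at the attacker's strategy.

We make three contributions.

1. We give a rounding theorem that holds for all monotone submodular payoffs simultaneously. It yields the CORDON algorithm, which has loss ratio $\max\{1,\alpha/(4(\alpha-1))\}$ with $\lceil\alpha k\rceil$ checkpoints. With $k$ checkpoints it secures $8/9$ of the optimal intercepted value.
2. We prove that this loss ratio is optimal for every $\alpha$, assuming the Small-Set Expansion Hypothesis. This holds even on undirected graphs with two distinct target values.
3. We extend the algorithm to imperfect checkpoints, and both the algorithm and the lower bound to flow interdiction.

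## 2 Problem description

**Formulation:** Let $G=(V,E)$ be a directed or undirected graph with source $s$. Multiple sources are merged into one. Parallel edges are allowed, since subdividing them does not change the game. The targets $t_1,\dots,t_m\ne s$ are reachable from $s$ and have values $\tau_i>0$. A *$K$-strategy* is a distribution $p$ over sets $S\subseteq E$ with $|S|\le K$. A path $P$ is intercepted if $S\cap P\ne\emptyset$.

**Objectives:** With $P$ ranging over the $s$–$t_i$ paths, define the *loss* and the *utility* by

$$L(p)=\max_{i,P}\ \tau_i\Pr_{S\sim p}[S\cap P=\emptyset],\qquad U(p)=\min_{i,P}\ \tau_i\Pr_{S\sim p}[S\cap P\neq\emptyset].$$

The loss is the payoff of Tsai et al. (2010) and Jain et al. (2011). The utility is the payoff used by Wilder (2018). They define different games when values differ, and we treat both. Let $L_k$ be the minimum loss and $U_k$ the maximum utility of a $k$-strategy, where $k\ge1$.

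An algorithm has *loss ratio $r$ with augmentation $\alpha$* if it outputs a $\lceil\alpha k\rceil$-strategy with $L(p)\le rL_k$. A distribution *achieves the profile* $\pi\in[0,1]^m$ if it intercepts every $s$–$t_i$ path with probability at least $\pi_i$, for all $i$.

**Example:** The following network is from Jain et al. (2011). Three parallel edges join $s$ to $t_1$, one edge joins $t_1$ to $t_2$, and $k=2$. Guarding either the three edges or the single edge, each with probability $1/2$, uses two checkpoints on average and achieves $(1/2,1)$. However, any two edges intercept a random path to $t_1$ and a random path to $t_2$ with probabilities summing to at most $4/3$. So no $2$-strategy achieves more than $8/9$ times this profile.

## 3 Previous work

We discuss three lines of work. The first concerns network security games. Tsai et al. (2010) introduced a linear program over edge marginals, along with sampling schemes that give up either the hard budget or the program's capture probabilities. Standard negatively correlated rounding (Chekuri et al. 2010) keeps a $1-1/e$ fraction of those probabilities. Jain et al. (2011) showed that the program is inexact and that both best response problems are NP-hard. Double oracle algorithms (Jain et al. 2011, 2013) are exact but have no polynomial runtime bound. When checkpoints have a price instead of a hard budget, marginals can be implemented exactly (Dahan et al. 2022; Matuschke 2023). Our relaxed game is the program of Tsai et al. in closed form, and we claim no novelty for that step.

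The second line combines two Lagrangian solutions, one over budget and one under, for a single known objective. Badanidiyuru et al. (2012) obtain $8/9$ this way for submodular maximization with demand queries. Our two ways of trimming a pair of sets come from this approach. The constant $8/9$ also appears for bipartite vertex coverage (Caskurlu et al. 2017), and $4/3$ appears for partial covering (Könemann et al. 2011). In a game there are exponentially many objectives, and we need one rounding that serves all of them.

The third line concerns flow interdiction. Burch et al. (2003) gave a bicriteria algorithm for deterministic interdiction, and Chestnut and Zenklusen (2017) related its approximability to densest subgraph. Bertsimas et al. (2016) proved a ratio of about $k/4$ for robust flows, which corresponds to our bound without augmentation. Disser and Matuschke (2020) showed that computing an optimal robust flow is NP-hard.

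We know of no earlier lower bound matching a budget–loss trade-off for these problems. Ours starts from a partitioning theorem of Raghavendra, Steurer and Tulsiani (2012).

## 4 Preliminaries

We use three tools. The short proofs are in the appendix.

**Windows:** Fix a cyclic order on a set $A$. A *random $j$-window* of $A$ consists of $j$ consecutive elements with a uniformly random start. It contains each element with probability $j/|A|$.

**Lemma 1.** *Let $f$ be monotone submodular, and let the random set $W\subseteq A$ contain each element of $A$ with probability $\theta$. For every $B$,*
$$\mathbb E f(B\cup W)\ge(1-\theta)f(B)+\theta f(A\cup B).$$

**Cuts and paths:** Fix an order of the targets. Let $C_i$ be a minimum set of edges separating $s$ from $\{t_1,\dots,t_i\}$, with $C_0=\emptyset$. Put $N_i=|C_i|-|C_{i-1}|$. The next fact is classical (Megiddo 1974).

**Lemma 2.** *In polynomial time one can find the cuts $C_i$ and a family of edge-disjoint paths from $s$, exactly $N_i$ of which end at $t_i$.*

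**Small-set expansion:** The Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer (2010) asserts the following. For every $\zeta>0$ there is a $\nu>0$ such that it is NP-hard to distinguish graphs in which some set of volume $\nu$ has expansion at most $\zeta$ from graphs in which every such set has expansion at least $1-\zeta$.

We describe a multigraph $H$ on $V_H$ by a symmetric nonnegative integer matrix $h$ whose entries sum to $D$. For $R\subseteq V_H$, put
$$\mu(R)=\frac1D\sum_{u\in R,\,v\in V_H}h(u,v),\qquad \partial(R)=\frac1D\sum_{u\in R,\,v\notin R}h(u,v).$$

**Lemma 3** (from Raghavendra, Steurer and Tulsiani 2012). *Assume SSEH. For all $q\ge2$, $\eta\in(0,1/2)$ and $C>1$, there is a rational $\varepsilon\in(0,1)$ for which it is NP-hard to distinguish the following cases, with $D$ polynomial in $|V_H|$.*

- *YES: $V_H$ has a partition $V_1,\dots,V_q$ with every $\mu(V_i)\ge(1-\eta)/q$ and $\sum_i\partial(V_i)\le\varepsilon$.*
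- *NO: $\partial(R)\ge C\varepsilon$ whenever $\eta\le\mu(R)\le1-\eta$.*

## 5 Algorithm for network security games

For integers $K\ge k$, define
$$\rho(k,K)=\max\left\{1,\ \frac{(K+2)^2}{4(K+1)(K+1-k)}\right\}.$$
Algorithm 1 gives the version of CORDON that minimizes loss. We write $z_+=\max\{z,0\}$.

> **Algorithm 1: CORDON$(G,\tau,k,K)$**
>
> 1. Sort the targets by decreasing value and compute $C_0,\dots,C_m$.
> 2. Find the least $v^*\ge0$ with $\sum_iN_i(1-v^*/\tau_i)_+\le k$. Set $\pi_i=(1-v^*/\tau_i)_+$, $\pi_0=1$ and $\pi_{m+1}=0$.
> 3. Let $p_0$ play $C_i$ with probability $\pi_i-\pi_{i+1}$, for $0\le i\le m$.
> 4. Decompose $p_0$ into balanced pairs and sets of size at most $k$ (Section 5.2).
> 5. Replace each pair $(A,B)$ with $|A|>K$ by the union of $B$ and a random $(K-|B|)$-window of $A$.
> 6. Return the resulting distribution.

### 5.1 Solving the relaxed game

In the relaxed game, the defender may use any distribution with $\mathbb E|S|\le k$.

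**Lemma 4.** *Suppose $\pi_1\ge\dots\ge\pi_m$. The least expected size of a distribution achieving $\pi$ is $\sum_iN_i\pi_i$. It is attained by playing $C_i$ with probability $\pi_i-\pi_{i+1}$.*

*Proof.* A path to $t_j$ meets $C_i$ for every $i\ge j$, so this distribution achieves $\pi$. Its expected size is $\sum_i|C_i|(\pi_i-\pi_{i+1})=\sum_iN_i\pi_i$. Conversely, $|S|$ is at least the number of paths from Lemma 2 that $S$ intercepts. Taking expectations gives the lower bound. ∎

Having loss at most $v$ means achieving the profile $\pi_i=(1-v/\tau_i)_+$. Hence $v^*\le L_k$, while $p_0$ has loss at most $v^*$ and expected size at most $k$. Line 2 only requires solving a piecewise linear equation.

For the utility, sort the targets by increasing value and use $\pi_i=v/\tau_i$ with
$$v=\min\Big\{\tau_1,\ k\Big/\sum_i (N_i/\tau_i)\Big\}.$$
By Lemma 4, $v\ge U_k$, and the resulting $p_0$ has utility at least $v$ and expected size at most $k$.

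### 5.2 Enforcing the budget

This step uses no property of graphs. It applies to every submodular best response game, in the sense of Wilder (2018), with a cardinality constraint.

**Theorem 1.** *Let $p$ be an explicit distribution over subsets of a finite set $X$, with $\mathbb E_p|S|\le k$, and let $K\ge k$. In polynomial time one can construct an explicit $K$-strategy $p'$ and an explicit $k$-strategy $p''$ such that, for every $M$ and every monotone submodular $f:2^X\to[0,M]$,*

$$\text{(a)}\quad M-\mathbb E_{p'}f\le\rho(k,K)\,(M-\mathbb E_pf),\qquad\qquad \text{(b)}\quad \mathbb E_{p''}f\ge\tfrac89\,\mathbb E_pf .$$

*Moreover, if $K\ge\alpha k$ with $\alpha>1$, then $\rho(k,K)\le\max\{1,\alpha/(4(\alpha-1))\}$. In particular, $K\ge4k/3$ gives $\mathbb E_{p'}f\ge\mathbb E_pf$ for all such $f$.*

*Proof.* Let $|A|=a>k>b=|B|$. The *balanced pair* $(A,B)$ plays $A$ with probability $\beta=(k-b)/(a-b)$ and $B$ otherwise. Its expected size is exactly $k$.

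While the remaining mass of $p$ includes a set larger than $k$, it also includes a set smaller than $k$, because $\sum_Sp(S)(|S|-k)\le0$. Subtract the largest possible multiple of their balanced pair. This preserves the inequality and removes a set from the support. We thus write $p$ as a mixture of balanced pairs and sets of size at most $k$. We keep the latter unchanged, so it suffices to treat one pair.

**Part (a).** If $a\le K$, keep the pair. Otherwise output $B\cup W$, where $W$ is a random $(K-b)$-window of $A$. Put $\theta=(K-b)/a$, $g=M-f$ and $g_0=g(A\cup B)$. Then $0\le g_0\le\min\{g(A),g(B)\}$. By Lemma 1,
$$\mathbb E\,g(B\cup W)\le g_0+(1-\theta)(g(B)-g_0).$$
The original pair satisfies
$$\beta g(A)+(1-\beta)g(B)\ge g_0+(1-\beta)(g(B)-g_0).$$
So the expectation of $g$ grows by a factor of at most $\max\{1,(1-\theta)/(1-\beta)\}$. By the AM–GM inequality,
$$\frac{1-\theta}{1-\beta}=\frac{(a-K+b)(a-b)}{a(a-k)}\le\frac{(2a-K)^2}{4a(a-k)}=1+\frac{K^2-4a(K-k)}{4a(a-k)}=:\phi(a).$$
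The last expression shows that $\max\{1,\phi(a)\}$ is nonincreasing for $a>k$. Since $a\ge K+1$, the factor is at most $\max\{1,\phi(K+1)\}=\rho(k,K)$. If $K\ge\alpha k>k$, this is at most $\max\{1,\phi(K)\}$, and
$$\phi(K)=\frac{K}{4(K-k)}\le\frac{\alpha}{4(\alpha-1)}.$$

**Part (b).** With probability $z$, output $B$ together with a random $(k-b)$-window of $A$. Otherwise output a random $k$-window of $A$.

For the calculation, divide all sizes by $k$, so that $a>1>b$. Put
$$u=a-1,\qquad w=b(1-b),\qquad \theta=\frac{1-b}{a},\qquad z=\frac{u}{u+w}.$$
Write $x=f(A)$ and $y=f(B)$. By Lemma 1 and monotonicity, the expected value of the output is at least
$$F(x,y)=(1-z)\frac xa+z\big[(1-\theta)y+\theta\max\{x,y\}\big].$$
The function $F$ is linear on each of the cones $x\ge y\ge0$ and $y\ge x\ge0$. It therefore suffices to compare it with $\beta x+(1-\beta)y$ at $(1,1)$, $(1,0)$ and $(0,1)$.

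At $(1,1)$ we have $F(1,1)=(1+zu)/a$. Since $w\le1/4$,
$$1-F(1,1)=\frac{uw}{(u+w)(1+u)}\le\frac1{4u+5+1/u}\le\frac19 .$$
At $(1,0)$ we have $F(1,0)=(1-zb)/a$. The identities
$$1-zb=\frac{(u+b)(1-b)}{u+w},\qquad 1+zu=\frac{(u+b)(a-b)}{u+w}$$
give $F(1,0)=\beta F(1,1)\ge\frac89\beta$. At $(0,1)$ we have $F(0,1)=z\ge u/(u+1-b)=1-\beta$.

Each pair produces $O(|X|)$ sets, so both strategies can be listed in polynomial time. ∎

### 5.3 Theoretical bounds

**Theorem 2.** *For every network security game and $K\ge k$, one can deterministically compute in polynomial time:*

1. *a $K$-strategy with loss at most $\rho(k,K)L_k$;*
2. *a $k$-strategy with utility at least $\frac89U_k$;*
3. *a $\lceil4k/3\rceil$-strategy with loss at most $L_k$, and one with utility at least $U_k$.*

*Proof.* For each path $P$, the function $f_P(S)=\mathbf 1[S\cap P\ne\emptyset]$ is monotone submodular with values in $[0,1]$. Apply Theorem 1 with $M=1$ to the two relaxed solutions of Section 5.1. Its conclusions hold for all paths simultaneously. ∎

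Without extra checkpoints, the loss ratio is $\rho(k,k)=1+k^2/(4(k+1))$.

The algorithm also yields an attacker strategy that certifies its bound. Suppose $v^*>0$, and take the paths from Lemma 2 whose targets have $\tau_i>v^*$. Choose one with probability $1/(Z\tau_i)$, where $Z$ normalizes. If there are $n^*$ such paths, Line 2 gives $n^*-v^*Z=k$. Any $k$ edges intercept at most $k$ of them, so the attacker earns at least $(n^*-k)/Z=v^*$.

## 6 The approximation ratio cannot be improved

**Theorem 3.** *Assume SSEH, and fix a rational $\alpha\in[1,4/3)$. The following tasks are NP-hard, even on undirected graphs with two distinct target values, both constants.*

1. *Achieving a constant loss ratio $r<\alpha/(4(\alpha-1))$ with augmentation $\alpha$. For $\alpha=1$, this covers every constant $r$.*
2. *Finding an $\lceil\alpha k\rceil$-strategy with utility at least $(1-\xi)U_k$, for some constant $\xi=\xi(\alpha)>0$.*

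*Algorithms that only sample from their strategy cannot perform these tasks in polynomial time either, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

The idea is to replace the middle vertex in the example of Section 2 by a graph $H$. If $H$ splits cheaply, the defender can guard the entrances of some parts and the exits of the others. If $H$ expands, she must guard nearly all exits, which leaves too few checkpoints for the entrances.

**Construction:** For later use we allow any rational $\alpha\ge1$ and $b\in[0,1)$. Theorem 3 uses $b=\alpha/2$. Fix a small rational $\eta>0$. Apply Lemma 3 with $q=\lceil1/\eta\rceil$ and $C=2+\alpha/\eta$, obtaining $\varepsilon$. Discard any vertices of $H$ with $\mu(v)=0$. Put
$$a=\frac{\alpha}{(1-\eta)^2},\qquad c=\frac{\eta}{\varepsilon},\qquad k=ND,$$
where the constant integer $N$ makes $aN$, $bN$, $cN$ and $\alpha N$ integers. The network has vertex set $V_H\cup\{s,t\}$ and three kinds of edges:

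- $ak\,\mu(v)$ *entry edges* between $s$ and each $v\in V_H$;
- $bk\,\mu(v)$ *exit edges* between each $v\in V_H$ and $t$;
- $cN\,h(u,v)$ *middle edges* between distinct $u,v\in V_H$.

Exactly $ck\,\partial(R)$ middle edges leave a set $R\subseteq V_H$. Define
$$\sigma=\frac{a-1+\eta}{(1-\eta)(a-b)},\qquad y=\sigma+\eta .$$
As $\eta\to0$, we have $y\to(\alpha-1)/(\alpha-b)<1$. We take $\eta$ small enough that $y<1$.

**Lemma 5.** *In the YES case there is a random set $R\subseteq V_H$ that contains each vertex with probability at most $y$, such that at most $k$ edges ever leave $\{s\}\cup R$.*

*Proof.* Let $R$ be the union of a random $\lceil q\sigma\rceil$-window of the parts $V_1,\dots,V_q$. Each vertex is included with probability at most $\sigma+1/q\le y$. Also $\mu(R)\ge(1-\eta)\sigma$ and $\partial(R)\le\varepsilon$. The number of edges leaving $\{s\}\cup R$, divided by $k$, is
$$a(1-\mu(R))+b\mu(R)+c\,\partial(R)\le a-(a-b)(1-\eta)\sigma+\eta=1.\qquad∎$$

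**Two attacks:** In the NO case we must handle every mixed strategy, including those that never play a cut. We use two fixed attacks. The *direct attack* takes a uniformly random entry edge and stops.

The second attack uses a random walk. A *step* from $v$ chooses $u$ with probability proportional to $h(v,u)$. If $u\ne v$, it moves to $u$ along a uniformly random middle edge between them. Let $\ell=\lceil1/\varepsilon\rceil$. A *return walk* from $v$ runs for $\ell$ rounds, in each of which it stays put or takes a step with equal probability. It then goes to $s$ along a uniformly random entry edge of its current vertex.

The *long attack* draws $v\sim\mu$, a uniformly random exit edge of $v$, and a return walk from $v$. It traverses these from $s$ to $t$, shortcutting any cycles. Since $\ell$ is constant, both attacks have polynomial support.

**Lemma 6.** *In the NO case, let $|S|\le\alpha k$. There is a set $R^*\subseteq V_H$ with $\mu(R^*)>1-\eta$ such that a return walk from any $v\in R^*$ avoids $S$ with probability at least $\eta(\varepsilon/2)^\ell$.*

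*Proof.* Let $R_0$ be the set of vertices with at least an $\eta$ fraction of their entry edges outside $S$. Then $\mu(R_0)\ge\eta$, since otherwise $|S|>a(1-\eta)^2k=\alpha k$.

Form $R_{i+1}$ by adding to $R_i$ every vertex from which a step enters $R_i$ along an edge outside $S$ with probability at least $\varepsilon$. Suppose $\mu(R_i)\le1-\eta$. A step from $v\sim\mu$ traverses any given middle edge in a given direction with probability $1/(ck)$. Hence it enters $R_i$ from outside, along an edge not in $S$, with probability at least
$$\frac{ck\,\partial(R_i)-\alpha k}{ck}\ge C\varepsilon-\frac{\alpha\varepsilon}{\eta}=2\varepsilon .$$
Starting vertices outside $R_{i+1}$ contribute at most $\varepsilon$ to this probability. Therefore $\mu(R_{i+1}\setminus R_i)\ge\varepsilon$. As $\ell\varepsilon\ge1$, it follows that $\mu(R_\ell)>1-\eta$.

Take $R^*=R_\ell$. From any vertex of $R_{i+1}$, one round ends in $R_i$ and avoids $S$ with probability at least $\varepsilon/2$, either by staying or by stepping. From $R_0$, the final entry edge avoids $S$ with probability at least $\eta$. ∎

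Put $\delta=\eta^3(\varepsilon/2)^\ell$.

**Lemma 7.** *In the NO case with $b=\alpha/2$, let $|S|\le\alpha k$. Either the direct attack avoids $S$ with probability at least $(1-3\eta)/2$, or the long attack avoids $S$ with probability at least $\delta$.*

*Proof.* Let $Y$ be the set of vertices with at least an $\eta$ fraction of their exit edges outside $S$.

If $\mu(Y)\ge2\eta$, then $\mu(Y\cap R^*)\ge\eta$. By Lemma 6, the long attack avoids $S$ with probability at least $\eta\cdot\eta\cdot\eta(\varepsilon/2)^\ell=\delta$.

Otherwise $S$ contains at least $(1-\eta)(1-2\eta)bk\ge(1-3\eta)\alpha k/2$ exit edges. It therefore contains at most $(1+3\eta)\alpha k/2$ of the $ak\ge\alpha k$ entry edges. ∎

*Proof of Theorem 3.* Take $b=\alpha/2$, so that $y\to2(\alpha-1)/\alpha<1/2$ as $\eta\to0$. For a strategy $p$, let $e_1(p)$ and $e_2(p)$ be the probabilities that the direct and long attacks escape interception. In the NO case, every $\alpha k$-strategy satisfies
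$$e_1(p)\ge\tfrac12-2\eta\qquad\text{or}\qquad e_2(p)\ge\eta\delta. \tag{1}$$
Indeed, if the second alternative of Lemma 7 has probability at least $\eta$ under $p$, then $e_2\ge\eta\delta$. Otherwise $e_1\ge(1-\eta)(1-3\eta)/2\ge\frac12-2\eta$.

Both quantities can be computed in polynomial time from an explicit $p$. It remains to show that in the YES case, an algorithm performing either task outputs a strategy violating (1).

For task 1, choose $\eta$ with $ry<\frac12-2\eta$. Give each vertex of $V_H$ value 1, and give $t$ value $\Gamma=\lceil1/(\eta\delta)\rceil$. In the YES case, guard the edges leaving $\{s\}\cup R$, with $R$ from Lemma 5. Then $t$ is never reachable, and each $v\in V_H$ is reachable with probability at most $y$. So $L_k\le y$, and the algorithm's output satisfies
$$\max\{e_1,\Gamma e_2\}\le L(p)\le ry<\tfrac12-2\eta .$$
This violates (1).

For task 2, choose $\eta$ with $1-y>\frac12+2\eta$. Then choose $0<\xi<\eta\delta$ with $(1-\xi)(1-y)>\frac12+2\eta$. Give each vertex of $V_H$ value 1, and give $t$ value $1-y$. The same defense shows that $U_k\ge1-y$ in the YES case. The output therefore satisfies
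$$\min\{1-e_1,\ (1-y)(1-e_2)\}\ge U(p)\ge(1-\xi)(1-y),$$
which again violates (1).

In both tasks the violation has a constant margin. Estimating $e_1$ and $e_2$ from samples gives the last statement of the theorem. ∎

## 7 Applications

Theorem 1 applies whenever the relaxed game can be solved. We give two further cases.

**Imperfect checkpoints:** Suppose a path containing $j$ checkpoints is intercepted with probability $\varphi(j)$, where $\varphi$ is nondecreasing and concave with $\varphi(0)=0$. Independent detection corresponds to $\varphi(j)=1-(1-\gamma)^j$. *All three guarantees of Theorem 2 hold in this model.*

To see this, extend $\varphi$ by linear interpolation. For $x\in[0,1]^E$ with $\sum_ex_e\le k$, let $d(v)$ be the distance from $s$ to $v$ under the lengths $x$. By Jensen's inequality, a strategy with marginals $x$ intercepts a shortest path to $t_i$ with probability at most $\varphi(d(t_i))$. Optimizing either objective over these upper bounds is a linear program, with distance constraints $d(v)\le d(u)+x_{uv}$ and $d(s)=0$.

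The bounds are attainable in the relaxed game by sampling rings around the source. Take the true distances for an optimal $x$, and draw $\theta$ uniformly from $[0,1)$. Guard the edge $(u,v)$ if $[d(u),d(v))$ contains a point of $\theta+\mathbb Z$, orienting undirected edges by increasing $d$. Each edge is guarded with probability at most $x_{uv}$ and crosses at most one ring. Every path to $t_i$ crosses all rings of radius in $[0,d(t_i))$. Their number is $\lfloor d(t_i)\rfloor$ or $\lceil d(t_i)\rceil$, with mean $d(t_i)$. So the path is intercepted with probability at least $\varphi(d(t_i))$.

This distribution has at most $|V|+1$ sets in its support. We finish by applying Theorem 1 to the monotone submodular functions $\varphi(|S\cap P|)$.

**Robust flows:** One player chooses a feasible $s$–$t$ path flow in a directed graph with capacities $u_e$. The interdictor simultaneously deletes $k$ arcs. The payoff is the flow on the surviving paths. The value $Z_k$ of this game is also the value of the maximum robust flow (Bertsimas et al. 2016).

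**Theorem 4.** *For $K\ge k$, one can compute in polynomial time a $K$-strategy that holds every flow to expected payoff at most $\rho(k,K)Z_k$. Under SSEH, for rational $\alpha\in[1,4/3)$, any constant ratio below $\alpha/(4(\alpha-1))$ with augmentation $\alpha$ is NP-hard. Approximating $Z_k$ within any constant factor is also NP-hard under SSEH.*

*Proof.* Let $g(\theta)$ be the maximum flow value under capacities $\min\{u_e,\theta\}$, and let $\Lambda=\max_{\theta\ge0}(g(\theta)-k\theta)$. Such a flow loses at most $\theta$ per deleted arc, so $Z_k\ge\Lambda$.

By the max-flow min-cut theorem, $g(\theta)$ is the minimum of $u(C\setminus S)+\theta|S|$ over $s$–$t$ cuts $C$ and sets $S\subseteq C$. By linear programming duality, some distribution over pairs $(C,S)$ has $\mathbb E|S|\le k$ and $\mathbb E\,u(C\setminus S)=\Lambda$. One supported on two pairs can be found in polynomial time (Burch et al. 2003). It holds every flow to expected payoff at most $\Lambda$. The flow destroyed by $S$ is a coverage function of $S$, so Theorem 1(a) applies with $M$ equal to the flow's value.

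For hardness, take the network of Section 6 with $b=\alpha/2$. Direct entry edges away from $s$ and exit edges toward $t$, and replace each middle edge by two opposite arcs. Give all these arcs capacity $\Gamma+1$. Lemmas 5–7 still apply, if we count a middle edge as guarded when either of its arcs is. Add $J=\lceil\alpha k/\eta\rceil$ parallel *drain arcs* from each $v\in V_H$ to $t$, each of capacity $\mu(v)/J$. Any $\alpha k$ drain arcs have total capacity at most $\eta$.

In the YES case, delete the non-drain arcs leaving $\{s\}\cup R$. At most $\mu(R)$ flow survives, so $Z_k\le y$.

For the NO case, send one unit according to the direct attack, continued along a uniformly random drain arc. Send $\Gamma$ further units according to the long attack. This flow is feasible. By Lemma 7, after any $\alpha k$ deletions the surviving amount is at least
$$\min\{(1-3\eta)/2-\eta,\ \Gamma\delta\}\ge\tfrac12-3\eta .$$
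The flow is explicit, so evaluating an output strategy against it distinguishes the two cases. As $\eta\to0$, the gap tends to $\alpha/(4(\alpha-1))$, and it is unbounded for $\alpha=1$. ∎

The construction also settles the trade-off for *deterministic* interdiction, where the flow is chosen after the deletions. With $\alpha k$ deletions, $\alpha>1$, the algorithm of Burch et al. (2003) has ratio $\alpha/(\alpha-1)$. *Under SSEH, every smaller ratio is NP-hard.* Use the network above with $b=0$. In the YES case, some $R$ has $\mu(R)\le y$, so $k$ deletions reduce the maximum flow to at most $y$, and $y\to(\alpha-1)/\alpha$. In the NO case, Lemma 6 shows that all of $R^*$ remains reachable after any $\alpha k$ deletions. A flow of at least $1-2\eta$ then remains.

## Discussion and conclusion

Minimum cuts and one rounding step give the best polynomial-time trade-off between checkpoints and loss in network security games, assuming SSEH. Under both standard payoffs, the threshold for matching the equilibrium is exactly $4/3$. The algorithmic guarantees are unconditional.

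Two questions remain. First, we have not found the exact approximation threshold for the utility with exactly $k$ checkpoints. It is at least $8/9$ and, under SSEH, strictly below 1. The example in Section 2 shows that passing $8/9$ requires a stronger relaxation. Second, our hard instances rely on expansion, so planar road networks may admit better guarantees.

## Appendix: Omitted proofs

*Proof of Lemma 1.* Write $A=\{e_1,\dots,e_n\}$ and $B_i=B\cup\{e_1,\dots,e_i\}$. By submodularity,
$$f(B\cup W)-f(B)\ge\sum_{i:\,e_i\in W}\big(f(B_i)-f(B_{i-1})\big).$$
The expectation of the right side is $\theta\,(f(A\cup B)-f(B))$. ∎

*Proof of Lemma 2.* Give each edge capacity one and start from the zero flow. In phase $i$, augment along residual $s$–$t_i$ paths until none remains. An augmentation creates residual arcs only between vertices already reachable from $s$, so the reachable set never grows. After phase $i$ it therefore excludes $t_1,\dots,t_i$. The edges leaving it form a cut whose size equals the flow value, so this cut is minimum and serves as $C_i$. Phase $i$ thus sends exactly $N_i$ units to $t_i$, and later phases do not change the net flow into $t_i$. Decomposing the final integral flow gives the paths. ∎

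*Proof of Lemma 3.* Theorem 3.5 of Raghavendra, Steurer and Tulsiani (2012) states that, under SSEH, for all $q$ and $\varepsilon',\gamma>0$, it is NP-hard to distinguish the following cases for a weighted graph.

- There are $q$ disjoint sets $V_i$ with $\mu(V_i)=1/q$ and $\partial(V_i)/\mu(V_i)\le\varepsilon'+o(\varepsilon')$.
- Every set $R$ has $\partial(R)\ge\Pr[X\ge z>Y]-\gamma$. Here $X,Y$ are standard Gaussians with correlation $1-\varepsilon'/2$, and $z$ satisfies $\Pr[X\ge z]=\mu(R)$.

For small $\varepsilon'$, the first case gives $\sum_i\partial(V_i)\le2\varepsilon'$.

In the second case, suppose $\mu(R)\in[\eta/2,1-\eta/2]$, so that $|z|$ is bounded in terms of $\eta$. Write $Y=(1-\varepsilon'/2)X+\sqrt{\varepsilon'-\varepsilon'^2/4}\,X'$, with $X'$ an independent standard Gaussian. For small $\varepsilon'$, the event $\{z\le X\le z+\sqrt{\varepsilon'},\ X'\le-3\}$ implies $Y<z$. It has probability at least $c_\eta\sqrt{\varepsilon'}$, for some $c_\eta>0$ depending only on $\eta$.

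Take $\gamma=\varepsilon'$ and $\varepsilon=3\varepsilon'$, with $\varepsilon'$ rational and small enough that $c_\eta\sqrt{\varepsilon'}-\varepsilon'\ge4C\varepsilon'$. Finally, round the normalized edge weights to multiples of a sufficiently small inverse polynomial and scale them to integers. This changes every $\mu(R)$ and $\partial(R)$ by $o(1)$, which the slack in the bounds absorbs. ∎
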